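\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}{Assumption}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gotp}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\laa}{\langle}
\newcommand{\raa}{\rangle}
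\newcommand{\der}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Existence and non-existence of response solutions\\
in strongly dissipative systems\\ with several degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strongly damped, quasi-periodically forced mechanical systems with
any number of degrees of freedom, near a strict minimum of an analytic
potential. The minimum may be arbitrarily degenerate. Under a non-resonance
condition weaker than Bryuno's, we prove that an attracting response solution
exists for all large damping, for every forcing outside an algebraic
hypersurface. We then show that, in contrast with the non-degenerate case,
the result does not extend to all frequencies: there are a polynomial potential,
whose only critical point is a global minimum, and an entire quasi-periodic
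forcing such that, for all large damping, the system has no almost periodic
solution at all. The obstruction is topological.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}

This paper takes up a question that arises from the study of strongly
dissipative forced systems in \cite{G1,G2,GMV,GV2}: does a stable but
degenerate equilibrium give rise to a quasi-periodic motion when there is
more than one degree of freedom?

The equations we deal with are
\begin{equation}
\e M\ddot x+\dot x+\e\nabla V(x)=\e f(\om t),\qquad x\in\RRR^m,
\label{eq:1.1}
\end{equation}
where the \emph{potential} $V$ and the \emph{forcing term}
$f\colon\TTT^d\to\RRR^m$ are real analytic, $\TTT=\RRR/2\pi\ZZZ$, the
\emph{mass matrix} $M$ is symmetric and positive definite, and $1/\e>0$ is the
\emph{damping coefficient}. A symmetric positive definite matrix in front of
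$\dot x$ can be removed by a linear change of coordinates. The
\emph{frequency vector} $\om\in\RRR^d$ is always \emph{non-resonant}, that is
$\om\cdot\nu\ne0$ for $\nu\in\ZZZ^d\setminus\{0\}$. A \emph{response solution} is a
solution of the form $u(\om t)$, with $u$ continuous on $\TTT^d$.

The average $\laa f\raa$ can be absorbed into the potential, so we take
$\laa f\raa=0$. For $\xi>0$ let $\calA_\xi$ be the Banach space of the
zero-average functions $f\colon\TTT^d\to\RRR^m$ such that
$\|f\|_\xi=\sum_\nu|f_\nu|{\rm e}^{\xi|\nu|}<\infty$, where $f_\nu$ are the
Fourier coefficients and $|\nu|=|\nu_1|+\ldots+|\nu_d|$.

\begin{hyp}\label{hyp:1}
The potential $V$ has a strict local minimum at $x=0$.
\end{hyp}

By the \L ojasiewicz inequality \cite{BM} there are then $\ka>0$ and an
integer $n\ge2$ such that
\begin{equation}
V(x)-V(0)\ge\ka|x|^n\qquad\hbox{for $x$ close to $0$}.
\label{eq:1.2}
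\end{equation}
We fix such an $n$. The small divisors will be measured by
\[
\beta(\om)=\limsup_{|\nu|\to\infty}\frac1{|\nu|}\log\frac1{|\om\cdot\nu|},
\]
which vanishes for all Bryuno vectors, and hence for almost all $\om$.

\begin{hyp}\label{hyp:2}
Either $f\in\calA_\xi$ with $\xi>(2n+1)\beta(\om)$, or $f$ is a trigonometric
polynomial.
\end{hyp}

The following is known. Case (i) is due to Gentile \cite{G1,G2}, and case (ii) to
Gentile, Mazzoccoli and Vaia \cite{GMV}; see also \cite{GV1,WL}.

\begin{theorem}\label{thm:1}
Under Assumption \ref{hyp:1}, for all $\e$ small enough the equation
\eqref{eq:1.1} has a response solution, which tends to $0$ with $\e$, provided that
either {\rm (i)} $m=1$ and $\om$ is a Bryuno vector, or {\rm (ii)} the Hessian of $V$
at $0$ is positive definite.
\end{theorem}

For $m=1$ the Bryuno condition was removed in \cite{CFG} for trigonometric
polynomials, and weakened in \cite{GV2} for $d=2$. In \cite{GV2} Gentile and Vaia
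voice the expectation that, at a strict minimum and for large damping, a response
solution exists whatever the frequencies are, and they pose the problem of treating
degenerate equilibria for $m>1$. In that case the bifurcation equation is no longer
scalar. Its linearisation may have eigenvalues of many different orders in $\e$,
and it is symmetric only up to corrections which may well exceed the smallest of them.

Here we show that the expected result holds for typical forcing terms under
Assumption~\ref{hyp:2}, and that it is false for arbitrary frequencies.

Write $\partial_\om=\om\cdot\partial_\psi$. Under Assumption \ref{hyp:2} there is a
unique zero-average analytic function $X$ on $\TTT^d$ such that $\partial_\om X=f$.
We collect its moments, in multi-index notation, into the vector
\[
\mu(f)=\big(\laa X^a\raa\big)_{a\in\calI},\qquad
\calI=\{a\in\ZZZ_+^m:2\le|a|\le n^2\}.
\]

\begin{theorem}\label{thm:2}
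Under Assumption \ref{hyp:1} there is a non-zero polynomial $\Delta$ on $\RRR^{\calI}$,
depending only on the Taylor polynomial of $V$ of degree $n^2$, with the following
property. If Assumption \ref{hyp:2} holds and $\Delta(\mu(f))\ne0$, then for all
$\e>0$ small enough the equation \eqref{eq:1.1} has an exponentially stable response
solution $u(\om t,\e)$, with $u(\psi,\e)$ analytic in $\psi$ and $u=O(\e^{2/n})$.

The condition $\Delta(\mu(f))\ne0$ defines an open dense subset of $\calA_\xi$, for
$\xi>(2n+1)\beta(\om)$. It also defines an open set of full measure in the space of
zero-average trigonometric polynomials of degree at most $K$, for each $K\ge n^{2m}$.
\end{theorem}

Nothing is required of $V$ besides Assumption \ref{hyp:1}: in particular, neither
convexity nor a leading part of any special form. In the next two theorems $M$ is the
identity, and almost periodicity is meant in the sense of Bohr.

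\begin{theorem}\label{thm:3}
There exist a homogeneous polynomial $V$ on some $\RRR^m$, positive outside the
origin, a non-resonant vector $\om\in\RRR^{13}$, an entire zero-average function
$f\colon\TTT^{13}\to\RRR^m$ and $\e_0>0$ such that, for every $\e\in(0,\e_0)$, the
equation \eqref{eq:1.1} has no almost periodic solution.
\end{theorem}

Thus there are no response solutions, and no quasi-periodic solutions with any other
frequencies either, whether small or large. Yet the origin is the only critical point
of $V$, and all solutions are ultimately bounded.

The phenomenon is not confined to special forcing terms. For an integer matrix $N$,
let $|N|$ be the largest $\ell^1$-norm of its rows.

\begin{theorem}\label{thm:4}
There is a homogeneous polynomial $V$, positive outside the origin, with the following
property. Let $b>\xi>0$, and let $\om\in\RRR^d$ be a non-resonant vector such that
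$|N\om|\le{\rm e}^{-b|N|}$ for infinitely many integer $6\times d$ matrices $N$ of rank
$6$. Then for every $f$ in a residual subset of $\calA_\xi$ there is a sequence of
intervals of values of $\e$, accumulating at $0$, on which \eqref{eq:1.1} has no almost
periodic solution.
\end{theorem}

For $d\ge7$ such vectors $\om$ form a residual set, since rational vectors are dense.
So the condition on $\beta(\om)$ in Theorem \ref{thm:2} cannot be dropped, even for
generic $f$: small divisors of exponential size do destroy the response solutions.
Our construction gives $m=56$ in Theorem \ref{thm:3} and $m=28$ in
Theorem \ref{thm:4}. We do not know the smallest possible dimensions, nor whether the
condition $\Delta(\mu(f))\ne0$ is really needed for existence when $\om$ is Diophantine.

Theorem \ref{thm:2} is proved in Sections \ref{sec:2} and \ref{sec:3}. As in \cite{CCL},
an approximate solution is corrected by a contraction argument. The new step is to
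differentiate the minimum point of the averaged potential with respect to the moments;
this shows that the oscillating part of the Hessian is controlled by its average,
direction by direction. Theorems \ref{thm:3} and \ref{thm:4} are proved in
Sections \ref{sec:4} to \ref{sec:6}. Dissipative almost periodic equations without
almost periodic solutions go back to Fink and Frederickson \cite{FF}, and the link
between almost periodic solutions and fixed points of transformation groups is
classical \cite{LZ}. For \eqref{eq:1.1} we need an obstruction that withstands
perturbations, and that a fixed potential can realise at arbitrarily small scales.
We obtain it from Oliver's fixed point free action of $SO(3)$ on a disc \cite{O1,O2}
and a Pontryagin class. The interlacing of two sequences of Liouville approximations
in Section \ref{sec:6} is a device due to Yoccoz \cite{Y}.

Throughout, $C$ and $\ka$ denote positive constants, independent of $\e$, which may
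change from line to line, and $\|\cdot\|$ is the supremum norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bifurcation equation}
\label{sec:2}

We may take $V(0)=0$. Set $J=n^2$ and let $W$ be the Taylor polynomial of $V$ of
degree $J$. By \eqref{eq:1.2} we can fix $\rho>0$ such that $W(x)\ge\ka|x|^n$ for
$|x|\le\rho$. For $\mu\in\RRR^{\calI}$ define the \emph{averaged potential}
\[
P(c;\e,\mu)=W(c)+\sum_{a\in\calI}\frac{\e^{|a|}\mu_a}{a!}\,\partial^aW(c).
\]
If $Y$ is a zero-average function with moments $\laa Y^a\raa=\mu_a$, then by Taylor's formula
\begin{equation}
\laa W(c+\e Y)\raa=P(c;\e,\mu)\qquad\hbox{for all }c .
\label{eq:2.1}
\end{equation}
Hence the \emph{bifurcation equation} $\laa\nabla W(c+\e Y)\raa=0$ reads $\nabla_cP=0$.
Let $c(\e,\mu)$ be the first, in lexicographic order, of the minimum points of
$P(\cdot;\e,\mu)$ in the ball $|c|\le\rho$.

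\begin{lemma}\label{lem:2.1}
There is a non-zero polynomial $\Delta$ such that, if $\Delta(\mu^*)\ne0$, there exist
$\e_1>0$ and a closed ball $B$ with centre $\mu^*$ such that $c(\e,\mu)$ is smooth on
$(0,\e_1]\times B$ and satisfies there
\[
|c(\e,\mu)|\le C\e^{2/n},\qquad|\partial_\mu c(\e,\mu)|\le C .
\]
\end{lemma}

\begin{proof}
For bounded $\mu$ one has $P=W+O(\e^2)$ on the ball. Comparing the values at
$c(\e,\mu)$ and at $0$ gives $\ka|c|^n\le C\e^2$, which is the first bound.

The second follows from Puiseux's theorem with parameters; we recall the argument.
The function $c$ is semialgebraic. Hence \cite{BCR} it is continuous outside the zero
set of a non-zero polynomial $D(\e,\mu)$, and each component satisfies an equation
$R_i(c_i,\e,\mu)=0$, with $R_i$ a non-zero square-free polynomial. Multiply $D$ by the
leading coefficients and the discriminants of the $R_i$ with respect to their first
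variable. Write the resulting non-zero polynomial as $\e^kD_1(\e,\mu)$, with
$D_1(0,\cdot)\not\equiv0$, and set $\Delta(\mu)=D_1(0,\mu)$.

If $\Delta(\mu^*)\ne0$, then $D_1$ has no zeros in a closed complex polydisc with centre
$(0,\mu^*)$. Over the part of the polydisc where $\e\ne0$, the roots of $R_i$ form a
finite covering. After a substitution $\e=s^q$ they become single-valued holomorphic
functions of $(s,\mu)$. They grow at most like a power of $1/|s|$, because the leading
coefficient of $R_i$ divides $\e^kD_1$. For $s>0$ and real $\mu$ the function $c_i$ is
continuous, so it coincides with one of the roots. Since $|c_i|\le\rho$, the
coefficients of the negative powers of $s$ in the Laurent series of that root vanish for
real $\mu$, and hence identically. Thus $c(s^q,\mu)$ extends holomorphically to a
neighbourhood of $(0,\mu^*)$, and $\partial_\mu c$ is bounded.
\end{proof}

From now on $\Delta(\mu^*)\ne0$, $\mu\in B$, and $\e$ is small. Then $c=c(\e,\mu)$ is an
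interior minimum point, so that $\nabla_cP(c;\e,\mu)=0$. Define the real symmetric matrices
\[
A=\nabla_c^2P(c;\e,\mu)\ge0,\qquad
T_a=\frac{\e^{|a|}}{a!}\,\partial^a\nabla^2W(c),\quad|a|\ge1 .
\]
The following lemma is the heart of the proof of Theorem \ref{thm:2}.

\begin{lemma}\label{lem:2.2}
One has $A\ge\ka\e^{n-1}$, and $|T_av|\le C|A^{1/2}v|$ for all $v\in\CCC^m$ and $|a|\ge1$.
\end{lemma}

\begin{proof}
Differentiating $\nabla_cP(c(\e,\mu);\e,\mu)=0$ with respect to $\mu_a$ we get
\begin{equation}
\e^{|a|}\,\partial^a\nabla W(c)=A\,b_a,\qquad b_a=-a!\,\partial_{\mu_a}c,\qquad a\in\calI ,
\label{eq:2.2}
\end{equation}
and $|b_a|\le C$ by Lemma \ref{lem:2.1}. For $|a|>J$ the identity holds with $b_a=0$.
The $i$-th column of $T_a$ is $Ab_{a+e_i}/(\e\,a!)$, where $e_i$ is the $i$-th unit vector.
Hence
\begin{equation}
T_a=AK_a=K_a^{T}A,\qquad|K_a|\le C\e^{-1},\qquad|a|\ge1 .
\label{eq:2.3}
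\end{equation}
As $\nabla^2W(c)=A-\sum_{a\in\calI}\mu_aT_a$, it follows that
$|\nabla^2W(c)v|\le C\e^{-1}|Av|$. Together with \eqref{eq:2.2} this gives, for any real
unit vector $v$,
\begin{equation}
\sum_{1\le|a|\le n-1}|v\cdot\partial^a\nabla W(c)|\le C\e^{1-n}|Av| .
\label{eq:2.4}
\end{equation}
If $c$ is replaced with $0$ the sum in \eqref{eq:2.4} cannot vanish. Otherwise one would have
$W(tv)=O(t^{n+1})$, against $W(x)\ge\ka|x|^n$. By compactness the sum is bounded away from
zero, uniformly in $v$ and in $c$ close to $0$. This proves $A\ge\ka\e^{n-1}$.

Finally $|T_a|\le C\e$ by definition, so that \eqref{eq:2.3} yields
\[
|T_aA^{-1/2}|^2=|T_aA^{-1}T_a|=|T_aK_a|\le C . \qedhere
\]
\end{proof}

We now let $\mu^*=\mu(f)$ and combine the bifurcation equation with the range equation.
Write $\Pi F=F-\laa F\raa$. Fix $0<\xi'<\xi-(2n+1)\beta(\om)$ (any $\xi'>0$ if $f$ is a
trigonometric polynomial), and let $\Sigma$ be the strip $|\im\psi_j|<\xi'$, $j=1,\ldots,d$.

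\begin{lemma}\label{lem:2.3}
For all small $\e$ there exist $\mu\in B$ and a real analytic zero-average function $Y$ with
moments $\mu$ such that the following holds. The functions $Y$ and
$\partial_\om^{-1}\Pi Y^a$, $|a|\le J$, are holomorphic on $\Sigma$ and bounded there
uniformly in $\e$, and $u_0=c(\e,\mu)+\e Y$ satisfies on $\Sigma$
\begin{equation}
E:=\e M\partial_\om^2u_0+\partial_\om u_0+\e\nabla W(u_0)-\e f=O(\e^{2n+1}).
\label{eq:2.5}
\end{equation}
\end{lemma}

\begin{proof}
First treat $c$ as a parameter, with $|c|\le\rho$, and look for
$Y=\sum_{k=0}^{2n-1}\e^kX_k(\psi;c)$, with zero average, solving the \emph{range equation}
up to order $2n$:
\begin{equation}
\e M\partial_\om^2Y+\partial_\om Y+\Pi\nabla W(c+\e Y)=f+O(\e^{2n}).
\label{eq:2.6}
\end{equation}
This gives $X_0=X$ and
$\partial_\om X_k=-M\partial_\om^2X_{k-1}-\Pi[\nabla W(c+\e Y)]_k$ for $k\ge1$. Here
$[\cdot]_k$ is the coefficient of $\e^k$, which involves only $X_0,\ldots,X_{k-1}$. Each
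$X_k$ is a polynomial in $c$. Inverting $\partial_\om$ on zero-average functions reduces the
width of an open strip of holomorphy by at most $\beta(\om)$, and it preserves trigonometric
polynomials. We need $2n$ successive inversions to obtain $Y$, and one more for
$\partial_\om^{-1}\Pi Y^a$. So all these functions are polynomials in $(c,\e)$, with
coefficients holomorphic on a strip wider than $\Sigma$, and the bounds follow.

Now put $c=c(\e,\mu)$. The map $\mu\mapsto(\laa Y^a\raa)_{a\in\calI}$ is continuous on $B$
and equals $\mu^*+O(\e)$. For small $\e$ it has a fixed point, by Brouwer's theorem. For this
$\mu$, \eqref{eq:2.1} gives $\laa\nabla W(u_0)\raa=\nabla_cP=0$, and \eqref{eq:2.5} follows
from \eqref{eq:2.6}.
\end{proof}

The next lemma proves the second part of Theorem \ref{thm:2}.

\begin{lemma}\label{lem:2.4}
The function $f\mapsto\Delta(\mu(f))$ is a non-zero polynomial on the space of zero-average
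trigonometric polynomials of degree at most $K$, if $K\ge J^m$. It is a non-zero continuous
polynomial on $\calA_\xi$, if $\xi>\beta(\om)$. In both cases its zero set is closed and
nowhere dense, and in the first case it has zero measure.
\end{lemma}

\begin{proof}
The linear map $f\mapsto X$ is an automorphism of the first space, and it is bounded from
$\calA_\xi$ to $C^0(\TTT^d)$. So it is enough to show that, on the first space, the map
$X\mapsto(\laa X^a\raa)_{a\in\calI}$ is a submersion at some point. Take
$X_j=\cos(J^{j-1}\psi_1)$, $j=1,\ldots,m$. The monomials $X^a$ with $|a|\le J-1$ are
trigonometric polynomials of distinct degrees, all less than $J^m$, and so they are linearly
independent. If the differential were not onto, there would be a non-zero polynomial
$Q(x)=\sum_{a\in\calI}q_ax^a$ such that $\laa\nabla Q(X)\cdot\delta X\raa=0$ for all
$\delta X$ in the space. The choice $\delta X=\Pi\nabla Q(X)$ shows that $\nabla Q(X)$ is
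constant. By linear independence $\nabla Q$ is constant, whence $Q=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds and stability}
\label{sec:3}

Let $u_0$ be as in Lemma \ref{lem:2.3} and set $H=\nabla^2W(u_0)$. By \eqref{eq:2.1} one has
$\laa H\raa=A$, so that
\begin{equation}
H(\psi)=A+\sum_{1\le|a|\le J}T_a\,\Pi Y^a(\psi).
\label{eq:3.1}
\end{equation}

\begin{lemma}\label{lem:3.1}
For $\e$ small enough and all $\psi\in\Sigma$, the solutions of
\begin{equation}
\e M\ddot y+\dot y+\e H(\psi+\om t)\,y=0
\label{eq:3.2}
\end{equation}
satisfy $|(y,\e\dot y)(t)|\le C{\rm e}^{-\ka\e^n(t-s)}|(y,\e\dot y)(s)|$ for $t\ge s$.
\end{lemma}

\begin{proof}
Set $p=\dot y$ and $\eta=y+\e Mp$. Then $\dot\eta=-\e Hy$ and $\e M\dot p=-p-\e Hy$. The real
symmetric matrix
\[
S(t)=\sum_{1\le|a|\le J}T_a\,\re\big(\partial_\om^{-1}\Pi Y^a\big)(\psi+\om t)
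\]
is bounded and satisfies $\dot S=\re H-A$, the real part being taken entrywise. Define
\[
L=\eta^*(1+2\e S)\eta+\e^2p^*Mp,\qquad D=\eta^*A\eta+|p|^2 .
\]
The function $L$ is comparable with $|(y,\e\dot y)|^2$. Since $H$ is symmetric, one has
$\re(\eta^*H\eta)=\eta^*(\re H)\eta$, and a direct computation gives
\[
\dot L=-2\e D+2\e^2\re\big(\eta^*HMp-2\eta^*SHy-p^*Hy\big).
\]
By \eqref{eq:3.1} and Lemma \ref{lem:2.2}, each of $|H\eta|$, $|H^*\eta|$ and $|S\eta|$ is at
most $C|A^{1/2}\eta|$. Hence also $|Hy|\le|H\eta|+C\e|p|\le CD^{1/2}$. Therefore the last
bracket is $O(D)$, and $\dot L\le-\e D$ for small $\e$. Finally $D\ge\ka\e^{n-1}L$, again by
Lemma \ref{lem:2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Consider the Banach space of the bounded holomorphic functions $\Sigma\to\CCC^m$ which are
real on $\TTT^d$. By Lemma \ref{lem:3.1}, variation of constants from $t=-\infty$ defines an
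operator $\calG$ on this space, of norm at most $C\e^{-n}$, such that $y=\calG F$ solves
$\e M\partial_\om^2y+\partial_\om y+\e Hy=F$. Then $u=u_0+y$ gives a response solution if
\begin{equation}
y=-\calG\big(E+\e\,\calN(y)\big),\qquad\calN(y)=\nabla V(u_0+y)-\nabla W(u_0)-Hy .
\label{eq:3.3}
\end{equation}
Since $u_0=O(\e^{2/n})$ and $V-W=O(|x|^{J+1})$, with $J=n^2$, in the ball $\|y\|\le\e^n$ one has
\[
\calN(0)=O(\e^{2n}),\qquad
\partial_y\calN(y)=\nabla^2V(u_0+y)-H=O\big(\e^n+\e^{2(J-1)/n}\big)=O(\e^n).
\]
By \eqref{eq:2.5}, the right-hand side of \eqref{eq:3.3} has norm $O(\e^{n+1})$ and Lipschitz
constant $O(\e)$ on that ball. So it has a fixed point, and $u=O(\e^{2/n})$ is analytic on $\Sigma$.

In the variables $(y,\e\dot y)$, the linearisation of \eqref{eq:1.1} along $u(\om t)$ differs
from \eqref{eq:3.2} by a matrix of norm $O(\e^{n+1})$. By Gronwall's lemma the bound of
Lemma \ref{lem:3.1} still holds for it, with $\ka/2$ in place of $\ka$. Hence $u(\om t)$ is
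exponentially stable. The last assertions of the theorem are in Lemma \ref{lem:2.4}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A topological obstruction}
\label{sec:4}

We turn to non-existence. The modes of the forcing with very small frequencies act as slowly
varying parameters $\phi$ in a gradient system. An almost periodic solution has to stay close
to the critical points of that system. In this section we construct a family of potentials,
with $\phi\in\TTT^6$, for which this is impossible.

Let $G=SO(3)$. Besides standard facts on group actions \cite{Br} and characteristic classes
\cite{MS}, we use the two following theorems.
\begin{itemize}
\item[(O)] $G$ acts smoothly and without fixed points on a closed disc of some dimension
$\gotp$ \cite{O1}. One can take $\gotp=8$ \cite{O2}; the value of $\gotp$ affects only the
dimension of our examples.
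\item[(W)] On a closed $G$-manifold, any smooth invariant function can be approximated in the
$C^1$ norm by smooth invariant functions whose critical set is a finite union of orbits \cite{W}.
\end{itemize}

\begin{lemma}\label{lem:4.1}
There exist a smooth action of $G$ on $\RRR^{\gotp}$ without fixed points and a smooth invariant
function $U_0$, whose critical set is a finite union of orbits, such that for $|x|\ge3$, $r\ge1$
and $g\in G$ one has $|gx|=|x|$, $g(rx)=r\,gx$ and $U_0(x)=|x|^2$.
\end{lemma}

\begin{proof}
Take the action (O) on the unit disc. The boundary has an invariant collar. By uniqueness of
collars, after conjugating the action by a diffeomorphism we may assume that this is the radial
collar near the boundary. Then $g(rx)=r\,gx$, for $|x|=1$ and $r\ge1$, extends the action
smoothly to $\RRR^{\gotp}$, still without fixed points. The average of $|gx|^2$ over $G$ is
invariant and equals $|x|^2$ for $|x|\ge1$. Approximate it on the ball $|x|\le3$ by applying (W)
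on the double of a larger ball, and join the approximation to $|x|^2$ by a radial cut-off in
$2\le|x|\le3$. If the approximation is good enough, no critical points appear in $|x|\ge1$.
\end{proof}

Write $\underline\pi=(\pi,\ldots,\pi)\in\TTT^6$.

\begin{lemma}\label{lem:4.2}
There exist a smooth function $w\colon\RRR^{2\gotp}\times\TTT^6\to\RRR$ and $R>0$ such that
\begin{enumerate}
\item $w(-x,\phi+\underline\pi)=w(x,\phi)$;
\item $x\cdot\nabla_xw(x,\phi)>0$ for $|x|\ge R$;
\item $w$ takes finitely many values on the compact set $\calC=\{(x,\phi):\nabla_xw=0\}$;
\item $\calC$ has an open neighbourhood $\calU$ with the following property: there is no pair
formed by a continuous map $\chi\colon\TTT^k\to\RRR^{2\gotp}$ and a surjective homomorphism
$N\colon\TTT^k\to\TTT^6$, with any $k$, such that $(\chi(\psi),N\psi)\in\calU$ for all $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A family over $S^4$.} For $x=(x_1,x_2)\in\RRR^{\gotp}\times\RRR^{\gotp}$ set
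\[
U(x)=U_0(x_1)+U_0(x_2),\qquad
\calR_t\,x=(x_1\cos t-x_2\sin t,\;x_1\sin t+x_2\cos t).
\]
Write the points of $S^4$ as $s=(b\sin\vartheta,\cos\vartheta)$, with $b\in S^3$ and
$\vartheta\in[0,\pi]$, and let $b\mapsto g_b$ be the double covering $S^3\to G$. Let
$t=t(\vartheta)$ be a smooth function, equal to $0$ for $\vartheta\le\pi/3$ and to $\pi/2$ for
$\vartheta\ge2\pi/3$. As in Whitehead's lemma, consider for $\vartheta<\pi$ the diffeomorphism
\[
\Phi_s=(g_b,{\rm id})\circ\calR_t\circ(g_b^{-1},{\rm id})\circ\calR_{-t}
\]
of $\RRR^{2\gotp}$. It is the identity for $\vartheta\le\pi/3$, and it equals $(g_b,g_b^{-1})$
for $\vartheta\ge2\pi/3$. Hence $w_0(x,s)=U(\Phi_sx)$ coincides with $U(x)$ near both poles, and
is a smooth function on $\RRR^{2\gotp}\times S^4$.

Let $\calP$ be the principal $G$-bundle over $S^4$ with transition function $g_b$ between the
charts $\vartheta<\pi$ and $\vartheta>2\pi/3$. Its Pontryagin class $p_1$ is $\pm4$ times the
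generator of $H^4(S^4)$. Take the first component of $\Phi_sx$ in the first chart, and $x_1$ in
the second chart. This defines a continuous map
\[
\Lambda\colon\RRR^{2\gotp}\times S^4\to\calP\times_G\RRR^{\gotp}
\]
over $S^4$. Since $\Phi_s$ is a diffeomorphism, $\Lambda$ sends the points where $\nabla_xw_0=0$
into $\calP\times_G{\rm Crit}\,U_0$.

\emph{Definition of $w$.} Let $\tau_0\colon\TTT^4\to S^4$ be a smooth map of degree one which is
constant outside a small ball around $0$. Define $\tau\colon\TTT^6\to S^4$ by
\[
\tau(\phi)=\begin{cases}\tau_0(\phi_1,\phi_2,\phi_3,\phi_4),&|\phi_1|\le\pi/2,\\
\tau_0(\phi_1-\pi,\phi_2,\phi_5,\phi_6),&|\phi_1-\pi|\le\pi/2.\end{cases}
\]
We identify the real cohomology of a torus with the algebra of constant forms. Then
$\tau^*p_1(\calP)$ is a non-zero multiple of
\[
\Theta=\der\phi_1\wedge\der\phi_2\wedge(\der\phi_3\wedge\der\phi_4+\der\phi_5\wedge\der\phi_6).
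\]
We set $w(x,\phi)=w_0(\calR_{\phi_1}x,\tau(2\phi))$.

\emph{Properties 1 to 3.} Property 1 holds because $\calR_{t+\pi}=-\calR_t$. By
Lemma \ref{lem:4.1}, each of the maps $\Phi=(g,{\rm id})$ and $\Phi=\calR_t$ has bounded
derivative and satisfies $|\Phi(x)|=|x|+O(1)$ and $D\Phi(x)x=\Phi(x)+O(1)$, uniformly in $g$ and
$t$. These properties are preserved by composition. Since $\nabla U(x)=2x+O(1)$, we obtain
$x\cdot\nabla_xw=2|x|^2+O(1+|x|)$, and property 2 follows. The values of $w$ on $\calC$ are
critical values of $U$, and these are finitely many.

\emph{Property 4.} Let $\calT$ be the union of disjoint invariant open tubular neighbourhoods of
the critical orbits of $U_0$, and set
\[
\calU=\{(x,\phi):\Lambda(\calR_{\phi_1}x,\tau(2\phi))\in\calP\times_G\calT\}.
\]
Suppose that $\chi$ and $N$ exist, and let $\calP'$ be the pull-back of $\calP$ by
$\psi\mapsto\tau(2N\psi)$. Then $\chi$ gives a section of $\calP'\times_G\calT$. As $\TTT^k$ is
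connected, only one tube is involved. The tube projects equivariantly onto an orbit $G/G'$, and
$G'\ne G$ because there are no fixed points. Thus the structure group of $\calP'$ reduces to $G'$.

The identity component of a proper closed subgroup of $SO(3)$ is either trivial or conjugate to
$SO(2)$. So, over a connected finite covering of $\TTT^k$, which is again a torus, the structure
group reduces to $SO(2)$. There $p_1$ is the square of an Euler class. Consequently $(N')^*\Theta$
is a multiple of the square of a $2$-form, for some surjective homomorphism $N'$ from a torus
onto $\TTT^6$. The map $(N')^*$ is injective on $1$-forms, and hence it has a left inverse which
is a homomorphism of exterior algebras. Therefore $\Theta$ itself is a multiple of
$\zeta\wedge\zeta$, for some constant $2$-form $\zeta$ on $\RRR^6$.

Since $\Theta\ne0$, the rank of $\zeta$ is $4$ or $6$. Putting $\zeta$ in normal form, one sees
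that the space of the $1$-forms $\alpha$ with $\alpha\wedge\zeta\wedge\zeta=0$ has dimension $4$
or $0$, respectively. But $\alpha\wedge\Theta=0$ holds exactly on the span of $\der\phi_1$ and
$\der\phi_2$, which has dimension $2$. This is a contradiction.
\end{proof}

The first half of the next proof is the usual argument on chain recurrence in gradient flows
\cite{C}.

\begin{lemma}\label{lem:4.3}
There is $\sigma_0>0$ such that, if $\Om\in\RRR^6$ is non-resonant and $|\Om|\le\sigma_0$, no
almost periodic $C^1$ function $x(t)$ satisfies
\[
\|x\|\le R,\qquad\|\dot x+\nabla_xw(x,\Om t)\|\le\sigma_0 .
\]
\end{lemma}

\begin{proof}
Suppose that there are such $x_j$ and $\Om_j$, with $\sigma_j\to0$ in place of $\sigma_0$. Fix
$\delta>0$ so that the closed $2\delta$-neighbourhood of $\calC$ lies in $\calU$. We claim that
for large $j$ the curve $(x_j(t),\Om_jt)$ stays within distance $\delta$ of $\calC$.

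If not, along a subsequence the distance exceeds $\delta$ at some time $t_j$. By compactness we
may assume that $\Om_jt_j\to\phi_*$ and that $x_j(t_j+t)$ converges, uniformly on $[0,1]$, to a
solution of $\dot x_*=-\nabla_xw(x_*,\phi_*)$ which is not an equilibrium. By property 3 we can
choose a number $a\notin w(\calC)$ with $w(x_*(1),\phi_*)<a<w(x_*(0),\phi_*)$. On the compact set
$\{w=a,\ |x|\le R\}$ one has $|\nabla_xw|\ge\ka$. So, for large $j$, the function
$w_j(t)=w(x_j(t),\Om_jt)$ satisfies $\dot w_j\le-\ka^2+C\sigma_j<0$ whenever $w_j=a$. Then
$w_j(t_j)>a$, while $w_j(t)<a$ for all $t\ge t_j+1$. This is impossible, since $w_j$ is almost
periodic, and the claim is proved.

Fix $j$ large. By Bohr's theorem \cite{LZ} there is a trigonometric polynomial $\tilde x(t)$ with
$\|\tilde x-x_j\|\le\delta$. Its frequencies and the components of $\Om_j$ generate a free
subgroup of $\RRR$; let $\om'\in\RRR^k$ be a basis of it. Then $\tilde x(t)=\chi(\om't)$, with
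$\chi$ continuous on $\TTT^k$, and $\Om_j=N\om'$ for an integer matrix $N$. This matrix has rank
$6$ because $\Om_j$ is non-resonant. The line $\om't$ is dense in $\TTT^k$, so
$(\chi(\psi),N\psi)\in\calU$ for all $\psi$, against property 4.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the potential}
\label{sec:5}

We now replace $w$ with a homogeneous polynomial that does not depend on $\phi$. To do so we add
twelve coordinates $y$, which an additive force keeps close to the torus
\[
\bar y(\phi)=6^{-1/2}(\cos\phi_1,\sin\phi_1,\ldots,\cos\phi_6,\sin\phi_6).
\]
Note that $|\bar y(\phi)|=1$ and $\bar y(\phi+\underline\pi)=-\bar y(\phi)$. Write
$z=(x,y)\in\RRR^{2\gotp}\times\RRR^{12}$ and $h(\phi)=(0,\bar y(\phi))$.

\begin{lemma}\label{lem:5.1}
There is a homogeneous polynomial $Q(x,y)$, of even degree $\ell+1\ge4$, such that
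\begin{enumerate}
\item[\rm(a)] $|\nabla_xQ(x,\bar y(\phi))-\nabla_xw(x,\phi)|\le\sigma_0/2$ for $|x|\le R$;
\item[\rm(b)] $x\cdot\nabla_xQ(x,\bar y(\phi))>0$ for $|x|\ge R$;
\item[\rm(c)] $Q(x,0)=(|x|/2R)^{\ell+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\bar y$ is an embedding, by Weierstrass' theorem there are polynomials $Q_0(x,y)$ such that
$Q_0(x,\bar y(\phi))$ is arbitrarily $C^1$-close to $w$ on $|x|\le3R$. By property 1 of
Lemma \ref{lem:4.2} we may replace $Q_0$ with its even part. By property 2 we can thus fix an even
$Q_0$ which satisfies (a) with $\sigma_0/4$, and (b) for $R\le|x|\le3R$. Let $Q_{0,j}$ be its
homogeneous part of degree $j$. For an even number $\ell+1>\deg Q_0$ set
\[
Q(x,y)=\sum_{j\text{ even}}|y|^{\ell+1-j}Q_{0,j}(x,y)+(|x|/2R)^{\ell+1}.
\]
Then (c) holds, and for $|y|=1$ the sum equals $Q_0$. The radial derivative of the last term is
positive. For $\ell$ large it dominates that of $Q_0(x,\bar y(\phi))$ on $|x|\ge3R$, while on
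$|x|\le R$ the gradient of the last term is less than $\sigma_0/4$.
\end{proof}

For $\la>0$ define the homogeneous polynomial
\begin{equation}
V_0(z)=\frac{|y|^{\ell+1}}{\ell+1}+\la Q(x,y).
\label{eq:5.1}
\end{equation}

\begin{lemma}\label{lem:5.2}
If $\la$ is small enough, then $V_0$ is positive outside the origin and there is $\sigma>0$ with
the following property. If $\Om\in\RRR^6$ is non-resonant and $|\Om|\le\sigma$, no almost
periodic $C^1$ function $z(t)$ satisfies
\begin{equation}
\|\dot z+\nabla V_0(z)-h(\Om t)\|\le\sigma(1+\|z\|^\ell).
\label{eq:5.2}
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants are independent of $\la$, unless they carry the index $\la$. By (c) and
homogeneity there is $K>0$ such that both $Q$ and $x\cdot\nabla_xQ$ are at least
$\ka|x|^{\ell+1}$ for $|x|\ge K|y|$. On the rest of the unit sphere $|y|$ is bounded away from
zero. So for small $\la$ one has $V_0>0$ outside the origin, and
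$z\cdot\nabla V_0=(\ell+1)V_0\ge\ka_\la|z|^{\ell+1}$.

We shall use the following remark. If $v(t)$ is a bounded $C^1$ function, there are times $t_j$
such that
\begin{equation}
|v(t_j)|\to\|v\|,\qquad v(t_j)\cdot\dot v(t_j)\to0 .
\label{eq:5.3}
\end{equation}
Indeed, it is enough to maximise $|v(t)|^2-j^{-1}\sqrt{1+t^2}$.

Let $z$ satisfy \eqref{eq:5.2}. Applying \eqref{eq:5.3} to $z$ gives
$\ka_\la\|z\|^\ell\le1+\sigma(1+\|z\|^\ell)$. Hence $\|z\|^\ell\le4/\ka_\la$ if
$\sigma\le\min\{1,\ka_\la/2\}$. We choose $\sigma$ so that, in addition,
$\sigma(1+4/\ka_\la)\le\la^2$. Then $|\Om|\le\la^2$ and
\[
\dot x=-\la\nabla_xQ(x,y)+O(\la^2),\qquad
\dot y=-|y|^{\ell-1}y+\bar y(\Om t)-\la\nabla_yQ(x,y)+O(\la^2).
\]

If $\|x\|>K\|y\|$, then \eqref{eq:5.3} applied to $x$ gives $\ka\|x\|^\ell\le\la$. So in any case
$\|x\|\le1+K\|y\|$, for small $\la$. Next, \eqref{eq:5.3} applied to $y$ gives
$\|y\|^\ell\le1+C\la(1+\|y\|^\ell)$. Hence $\|y\|\le2$ and $\|x\|\le1+2K$.

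Now $v=y-\bar y(\Om t)$ satisfies $\dot v=-(|y|^{\ell-1}y-\bar y)+O(\la)$. Since $|\bar y|=1$,
\[
(|y|^{\ell-1}y-\bar y)\cdot v=\tfrac12(|y|^{\ell-1}+1)|v|^2+\tfrac12(|y|^{\ell-1}-1)(|y|^2-1)
\ge\tfrac12|v|^2 ,
\]
and \eqref{eq:5.3} applied to $v$ gives $\|v\|\le C\la$. Therefore
\[
\dot x=-\la\nabla_xQ(x,\bar y(\Om t))+O(\la^2).
\]
By (b), $x\cdot\nabla_xQ(x,\bar y(\phi))$ is bounded away from zero for $R\le|x|\le1+2K$. So a
last application of \eqref{eq:5.3} shows that $\|x\|\le R$, for small $\la$. In the time
$s=\la t$, with $\Om'=\Om/\la$, we obtain from (a)
\[
\Big\|\frac{\der x}{\der s}+\nabla_xw(x,\Om's)\Big\|\le\frac{\sigma_0}2+C\la,\qquad|\Om'|\le\la .
\]
For small $\la$ this contradicts Lemma \ref{lem:4.3}.
\end{proof}

From now on $\la$ and $\sigma$ are fixed as in Lemma \ref{lem:5.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the forcing term}
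\label{sec:6}

Since $V_0$ is homogeneous, the obstruction can be reproduced at any scale $r$. Each scale rules
out an interval of values of $\e$.

\begin{lemma}\label{lem:6.1}
For every $\Gamma\ge1$ there is $\delta\in(0,1)$ with the following property. Let
\[
F(t)=\dot Z(t)+r^\ell h(\Om t)+E(t),\qquad\|F\|\le\Gamma,\qquad\|E\|\le\delta r^\ell,
\]
where $F$ and $Z$ are almost periodic, $Z$ is $C^1$, $0<r\le1$, and $\Om\in\RRR^6$ is
non-resonant. If
\begin{equation}
\frac{|\Om|}{\delta\,r^{\ell-1}}\le\e\le\frac{\delta\,r}{1+\|Z\|},
\label{eq:6.1}
\end{equation}
then the equation $\e\ddot x+\dot x+\e\nabla V_0(x)=\e F(t)$, $x\in\RRR^{2\gotp+12}$, has no almost
periodic solution.
\end{lemma}

\begin{proof}
Here constants may depend on $\Gamma$. Let $x$ be an almost periodic solution. Integrating the
equation as a linear equation for $\dot x$, and using that $x$ is bounded to exclude a term
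proportional to ${\rm e}^{-t/\e}$, we find
\begin{equation}
\dot x(t)=\int_{-\infty}^t{\rm e}^{-(t-t')/\e}\big(F(t')-\nabla V_0(x(t'))\big)\,\der t' .
\label{eq:6.2}
\end{equation}
Hence $\dot x$ is almost periodic too. Set
$\calE=\frac12|\dot x|^2+\frac\e2x\cdot\dot x+\frac14|x|^2+V_0(x)$. Since $\e\le1$, one has
$\calE\ge V_0(x)\ge\ka|x|^{\ell+1}$ and
\[
\dot\calE=-\Big(\frac1\e-\frac\e2\Big)|\dot x|^2+F\cdot\dot x
-\frac\e2(\ell+1)V_0(x)+\frac\e2F\cdot x\le\e(C-\ka\calE).
\]
As $\calE$ is bounded on the whole line, this implies $\calE\le C/\ka$. So $\|x\|$ and
$\|\dot x\|$ are bounded by a constant which depends only on $\Gamma$.

Now set $z=r^{-1}(x+\e\dot x-\e Z)$ and use the time $s=\e r^{\ell-1}t$. The function $z$ is
almost periodic and, by homogeneity,
\[
\frac{\der z}{\der s}=-\nabla V_0(x/r)+h(\Om's)+r^{-\ell}E,\qquad
\Om'=\frac{\Om}{\e r^{\ell-1}} .
\]
By \eqref{eq:6.1} one has $|\Om'|\le\delta$ and
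$\|x/r-z\|\le\e(\|\dot x\|+\|Z\|)/r\le C\delta$. Thus
\[
\Big\|\frac{\der z}{\der s}+\nabla V_0(z)-h(\Om's)\Big\|\le C\delta(1+\|z\|^\ell),
\]
which contradicts Lemma \ref{lem:5.2} if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Take $V=V_0$ and fix $b'\in(\xi,b)$. Let $f^0$ be a zero-average trigonometric polynomial, let
$Z$ be a quasi-periodic primitive of $f^0(\om t)$, and let $\delta$ correspond to
$\Gamma=\|f^0\|_\xi+2$. For a matrix $N$ as in the statement, the vector $\Om=N\om$ is
non-resonant. Define $r$ by $r^\ell={\rm e}^{-b'|N|}$. Lemma \ref{lem:6.1} applies to all
$f\in\calA_\xi$ in the ball of radius $\delta r^\ell$ centred at $f^0(\psi)+r^\ell h(N\psi)$, for
\[
r\,\delta^{-1}{\rm e}^{-(b-b')|N|}\le\e\le r\,\delta\,(1+\|Z\|)^{-1}.
\]
For large $|N|$ this is a non-degenerate interval, which tends to $0$ as $|N|\to\infty$. At the
same time the centre of the ball tends to $f^0$ in $\calA_\xi$, because $b'>\xi$.

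Trigonometric polynomials are dense in $\calA_\xi$. Hence, for each $j$, the set of those $f$ for
which there are no almost periodic solutions on some subinterval of $(0,1/j)$ has dense interior.
The intersection of these sets is residual.
\end{proof}

To exclude all small $\e$ we use two uncoupled copies of the system, and arrange that each of
them covers the gaps left by the other.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Define $q_1=2$, $r_k=q_k^{-q_k}$ and $q_{k+1}=r_k^{-4}$, so that $q_k$ divides $q_{k+1}$. Let
$a_k=(1,k,\ldots,k^5)\in\ZZZ^6$, and set
\[
\alpha^{(i)}=\sum_{k\equiv i}\frac{a_k}{q_k},\quad i=0,1,\qquad
\om=(1,\alpha^{(0)},\alpha^{(1)})\in\RRR^{13},
\]
where $k\ge1$ and congruences are modulo $2$.

The vector $\om$ is non-resonant. Indeed, a relation $\om\cdot(\nu_0,\nu^{(0)},\nu^{(1)})=0$ reads
$\nu_0+\sum_kb_k/q_k=0$, where $b_k=\nu^{(i)}\cdot a_k=O(k^5)$ for $k\equiv i$. Then
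$q_k\sum_{j>k}b_j/q_j$ is an integer which tends to $0$, so $b_k=0$ for all large $k$. The
polynomials $k\mapsto\nu^{(i)}\cdot a_k$ thus have infinitely many zeros, whence
$\nu^{(0)}=\nu^{(1)}=0$ and $\nu_0=0$.

For $k\equiv i$ set
\[
p_k=q_k\sum_{j\le k,\ j\equiv i}\frac{a_j}{q_j}\in\ZZZ^6,\qquad\Om_k=q_k\alpha^{(i)}-p_k .
\]
The vector $\Om_k$ is non-resonant, and its components lie between $q_k/q_{k+2}$ and
$Ck^5q_k/q_{k+2}$. For $\psi=(\psi_0,\psi^{(0)},\psi^{(1)})\in\TTT\times\TTT^6\times\TTT^6$ define
\[
f^{(i)}(\psi)=\sum_{k\equiv i}r_k^\ell\,h\big(q_k\psi^{(i)}-p_k\psi_0\big).
\]
These functions have zero average and are bounded by $1$ on $\TTT^{13}$. They are entire, because
the $k$-th term has degree $O(q_k)$ and size $q_k^{-\ell q_k}$. We take $m=2(2\gotp+12)$ and
\[
V(x^{(0)},x^{(1)})=V_0(x^{(0)})+V_0(x^{(1)}),\qquad f=(f^{(0)},f^{(1)}).
\]
An almost periodic solution of \eqref{eq:1.1} gives one for each of the two subsystems.

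Let $k\equiv i$ be large. We apply Lemma \ref{lem:6.1}, with $\Gamma=1$, $r=r_k$ and $\Om=\Om_k$,
to
\[
F(t)=f^{(i)}(\om t)=\sum_{j\equiv i}r_j^\ell\,h(\Om_jt).
\]
The terms with $j>k$ form $E$, and $\|E\|\le2r_{k+2}^\ell\le\delta r_k^\ell$. The terms with $j<k$
have a quasi-periodic primitive $Z$, with $\|Z\|\le\sum_{j\le k-2}q_{j+2}/q_j\le2q_k$. Since
$q_{k+2}=r_{k+1}^{-4}$ and $r_{k+1}=r_k^{4q_{k+1}}$, for large $k$ the endpoints in \eqref{eq:6.1}
satisfy
\[
\frac{|\Om_k|}{\delta\,r_k^{\ell-1}}\le Ck^5q_k\,r_k^{1-\ell}\,r_{k+1}^4\le r_{k+1}^2,
\qquad
\frac{\delta\,r_k}{1+\|Z\|}\ge\frac{\delta\,r_k}{1+2q_k}\ge r_k^2 .
\]
Hence for $\e\in[r_{k+1}^2,r_k^2]$ the $i$-th subsystem has no almost periodic solution. As $k$
runs over all large integers, these intervals cover an interval $(0,\e_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
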